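\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bichromatic control of dynamical tunneling: the regions of no control vanish in the semiclassical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second harmonic breaks the symmetry between two regular islands of a driven system and ought to stop the tunneling between them. Computations on the driven pendulum have shown that irregular Floquet states defeat this scheme on ``pillars'' in the control landscape, and have suggested that the pillars crumble as $\hbar\to0$. We prove that they do, at strong driving, for infinite times, and with no assumption on the irregular states. Once an arbitrarily small, $\hbar$-independent set of fields is removed, control fails on a set of measure at most $\exp(-\hbar^{-1/8})$. Elsewhere the low-lying island states are close to exact Floquet states, and the landscape tends to an explicit elliptic integral. This holds in an open region of the plane of the two amplitudes with everything else fixed. It also holds in a large explicit window when the phase, frequency, quasimomentum and $\hbar$ vary as well. The transfer from one island to the other obeys the same bound as far as the two islands can be continued.
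\end{abstract}

\maketitle

\section{Introduction}

A wave packet on a regular island of a mixed phase space can tunnel to a symmetry related island, although no classical trajectory connects the two~\cite{davis}. The rate of this dynamical tunneling is governed by nonlinear resonances and by the chaotic sea~\cite{tomsovic,brodier,shudo}, and the process has been observed with cold atoms~\cite{atoms,arnal}. A natural way to arrest it in a system driven at frequency $\omega$ is to break the symmetry with a field of frequency $2\omega$~\cite{farrelly}.

This does not always work. Avoided crossings with other Floquet states can undo the control~\cite{latka,sethi}, and chaos-assisted tunneling can occur without any symmetry~\cite{asym}. Shukla and Keshavamurthy~\cite{sk} computed the control landscape of the driven pendulum at $\omega=2$ and $\hbar=0.2$ and $0.1$. They found pillars of no control and traced the most robust of them to Floquet states spread over the chaotic sea. They also reported that the pillars turn to ``dust'' as $\hbar$ decreases, and suggested that the vanishing fraction of hierarchical states might be the reason.

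To settle what happens as $\hbar\to0$ one must know the exact Floquet states. Approximate eigenstates (quasimodes) on an island are easy to build~\cite{ralston,popov}, but they describe the dynamics only for finite times and need not be close to any eigenstate~\cite{arnold}. The quasienergy spectrum is typically dense~\cite{hone}, and in some systems chaotic states flood the islands~\cite{flood}. The closest rigorous results known to us go back to Hassell's method of varying a parameter~\cite{hassell}. They give eigenfunctions with a positive fraction of their mass on a torus of a nearly integrable system~\cite{gomeshassell}, or localized eigenfunctions of special billiards~\cite{gomes,lizworski}. An eigenvalue in a dense Floquet spectrum is known to survive most sufficiently weak drives at fixed $\hbar$~\cite{duclos}. None of these results applies to a strongly driven pendulum.

Two questions are therefore open. How much of the landscape can the irregular states spoil, and what does the rest of it look like? The danger is an irregular level that follows an island level as the fields are varied, and so stays mixed with it over a whole region. We show that this cannot happen. Such a level would share a few time averages with the central orbit of the island, and we prove classical inequalities by which these averages determine the orbit. Only the physical parameters of the model are varied, and the chaotic sea is never modeled.

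\section{Driven pendulum and the tunneling process}

We use the Hamiltonian of Refs.~\cite{denisov,sk},
\begin{equation}
H=\tfrac12p^2+1+\cos q-q\,\mathcal E,\qquad \mathcal E=E_1\cos\omega t+E_2\cos(2\omega t+\theta),
\end{equation}
with $\omega\ge2$. Put $\tau=\omega t$, $\eps=\omega^{-2}\le1/4$ and $h=\hbar/\omega$. A prime denotes $d/d\tau$ and a bar the mean over one period. For functions of $\tau$, $\|\cdot\|$ is the root mean square. The classical motion obeys
\begin{equation}
q''=\eps(\sin q+\mathcal E).\label{newton}
\end{equation}
Write $q=x+\xi(\tau)$ with $\xi=-\eps[E_1\cos\tau+\frac14E_2\cos(2\tau+\theta)]$, and from now on let $p=x'$ and $v=q'$. In this oscillating frame the Floquet Hamiltonian is, up to a scalar,
\begin{equation}
K=-i\partial_\tau+h^{-1}\big[\tfrac12\hat p^2+\eps\cos(x+\xi)\big],\qquad \hat p=-ih\partial_x .\label{K}
\end{equation}
It acts on the space with orthonormal basis proportional to $e^{i(l+\kappa)x+im\tau}$, $l,m\in\mathbb Z$. Here $\kappa\in[0,1]$ is the quasimomentum, and $\kappa=0$ is the pendulum proper. The propagator over one period is $U$.

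A $1{:}1$ orbit is a solution $q_c=\sigma\tau+u_0+u(\tau)$ with $\sigma=\pm1$ and $u$ periodic of zero mean. Its linearization is $\mathcal L\zeta=0$, where $\mathcal L=-d^2/d\tau^2+\eps\cos q_c$. The orbit is elliptic if the trace of its monodromy matrix lies in $(-2,2)$. There is then a Floquet solution $\zeta$ for which $\Gamma=\zeta'/\zeta$ is periodic with $\operatorname{Im}\Gamma>0$. The frequency of the island is $\nu=\overline{\operatorname{Im}\Gamma}$.

Since $\eps\le1/4$, $\mathcal L$ is strictly positive on antiperiodic functions. By the oscillation theorem for Hill's equation~\cite{hill}, an orbit is therefore elliptic as soon as $\mathcal L$ has a negative periodic eigenvalue. At $(E_1,E_2)=(1,0)$, Eq.~(\ref{newton}) has the exact solutions
\begin{equation}
q_\pm=\pm\tau-\pi/2 .\label{exact}
\end{equation}
They are elliptic because $\cos q_\pm=\pm\sin\tau$ is nonconstant with zero mean. We also write $q_\pm$ for their continuations to other amplitudes. This point is a strong drive. It lies well inside the range $0.6\le E_1\le1.6$ in which Ref.~\cite{sk} finds the two islands embedded in a chaotic sea.

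We call a compact set $\mathcal R$ of parameters with $E_1,E_2>0$ \emph{regular} if it carries a continuous family of elliptic $1{:}1$ orbits and, for some $\gamma>0$,
\begin{equation}
\operatorname{dist}(j\nu,\mathbb Z)\ge\gamma/j^2\qquad(j=1,2,\dots).\label{dio}
\end{equation}
This is a purely classical condition, and it costs little.

\begin{proposition}
(a) Fix $\omega$ and $\theta$. On any analytic branch of elliptic $1{:}1$ orbits, almost every $(E_1,E_2)$ satisfies Eq.~(\ref{dio}) for some $\gamma>0$.

(b) For each $\sigma$ and almost every point of the window
\begin{equation}
\omega\ge2,\qquad (E_1-1)^2+\tfrac14E_2^2\le\tfrac18(\omega^2-1)^2,\label{window}
\end{equation}
there is an elliptic $1{:}1$ orbit with $\|u'\|\le1/4$.
\end{proposition}

At $\omega=2$ the window contains $0.6\le E_1\le1.6$, $0\le E_2\le1.7$, with any $\theta$.

\begin{proof}
(a) Almost every real number satisfies Eq.~(\ref{dio}) for some $\gamma$, so it suffices to show that the trace is not constant on a branch. Suppose it were, and scale both amplitudes down to zero. The orbits are bounded modulo $2\pi$ and the trace keeps its value, which differs from $2$. The implicit function theorem therefore continues the branch all the way. At zero field $q_c'$ is a periodic solution of $\mathcal L\zeta=0$, so the trace is $2$, a contradiction.

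(b) The mean of $\frac12u'^2-\eps\cos(\sigma\tau+u_0+u)+\eps\mathcal Eu$ vanishes at $u=0$, and its second variation in a direction $\zeta$ of zero mean is at least $(1-\eps)\|\zeta'\|^2$. It has a unique minimizer $u$ for each $u_0$, and the minimum satisfies $\mathcal A(u_0)\le-\frac12(1-\eps)\|u'\|^2$. Critical points of $\mathcal A$ are orbits. At $u_0=-\pi/2$, the bound $\sin(\sigma\tau+u)\le\sin\sigma\tau+u\cos\tau+u^2/2$ gives
\[
\mathcal A(-\pi/2)\ge-\frac{\eps^2[(E_1-1)^2+E_2^2/4]}{4(1-\eps)} .
\]
At a maximum of $\mathcal A$, these two bounds and Eq.~(\ref{window}) yield $\|u'\|\le1/4$.

We record two consequences, taking $\sigma=1$; the other case follows from $(\tau,\theta)\to(-\tau,-\theta)$. If $e^{iq_c}=\sum c_ke^{i(k+1)\tau}$, then $\sum|c_k|^2=1$ and $\sum k^2|c_k|^2\le1/16$. Let $Q_1$ project on the harmonics $\pm1$ and $Q$ on the harmonics $|k|\ge3$. Then
\begin{equation}
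\begin{gathered}
\|Q_1\cos q_c\|\ge(|c_0|-|c_{-2}|)/\sqrt2>0.59,\\
\|Q\sin q_c\|^2,\ \|Q\cos q_c\|^2\le\tfrac12\sum_{k\ge3}(|c_{k-1}|+|c_{-k-1}|)^2\le\tfrac12\big(\tfrac14+\tfrac1{16}\big)\tfrac1{16}<0.01 .
\end{gathered}\label{fourier}
\end{equation}

The function $\zeta_0=\partial u/\partial u_0$ solves $\zeta_0''=\eps(1+\zeta_0)\cos q_c+\text{const}$. Hence $\|\zeta_0\|\le1/3$, and $Q_1\zeta_0\ne0$ by Eq.~(\ref{fourier}). Allow the origin of time to vary, so that all four Fourier coefficients of $\mathcal E$ are free. The derivatives of $d\mathcal A/du_0$ with respect to the first two are $\eps\,\overline{\zeta_0\cos\tau}$ and $\eps\,\overline{\zeta_0\sin\tau}$, and they do not both vanish. By Sard's theorem the maximum is nondegenerate for almost every field. Then $\mathcal L$ is negative on $1+\zeta_0$, and the orbit is elliptic.
\end{proof}

We now specify the quantum process. With $\mathcal S(\tau)=\int_0^\tau(\frac12p_c^2-\eps\cos q_c)$, a profile $\chi(y,\tau)$ defines the wave packet
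\begin{equation}
\mathcal T\chi=h^{-1/4}\sum_{j\in\mathbb Z}e^{-2\pi i\kappa j}\,e^{i(\mathcal S+\sqrt h\,p_cy_j)/h}\,\chi(y_j,\tau),\qquad y_j=\frac{x+2\pi j-x_c}{\sqrt h}.\label{T}
\end{equation}
The operator $K_0=-i\partial_\tau-\frac12\partial_y^2-\frac12\eps y^2\cos q_c$ describes the linearized motion. It has the orthonormal eigenbasis $e^{im\tau}\chi_n$, with eigenvalues $m+\nu(n+\frac12)$. Here $\chi_n$ is, up to a periodic phase, the $n$th Hermite function built on the Gaussian $e^{i\Gamma y^2/2}$~\cite{lewis}. We call $\phi_n=\mathcal T\chi_n$ the oscillator states of the island.

The initial state $\psi$ is the coherent state of position variance $\hbar/2$ centered on the orbit at $\tau=0$. Its profile is proportional to $e^{-y^2/2\omega}$. The landscape function of Ref.~\cite{sk} is
\begin{equation}
L=\lim_{N\to\infty}\frac1N\sum_{t=1}^N|\langle\psi|U^t|\psi\rangle|^2 .
\end{equation}
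By Wiener's theorem it is the sum of the squared weights that $\psi$ gives to the eigenvalues of $U$. The regions of no control are the dips of $L$.

\section{Control landscape in the semiclassical limit}

We consider two settings.

\emph{Setting I.} The values of $\omega\ge2$, $\kappa$ and $\theta$ are fixed, with $\sin\theta\ne0$, and $\hbar=\hbar_0$. Only $(E_1,E_2)$ varies, and measure means area. For the orbit $q_\sigma$ with $\sigma=-\operatorname{sgn}\sin\theta$, the region is $|E_1-1|<E_*$, $0<E_2<E_*$. For the other orbit it is the part of this rectangle where $E_2<E_*|E_1-1|$. The constant $E_*>0$ is fixed in the proof of Lemma~\ref{classical} and depends only on $\omega$ and $\theta$. The choice $\omega=2$, $\kappa=0$, $\theta=\pi/2$ is that of the amplitude landscapes of Ref.~\cite{sk}.

\emph{Setting II.} The point $(E_1,E_2,\theta,\omega)$ varies over the window (\ref{window}), with the orbit of the Proposition. In addition $\kappa\in[0,1]$ and $\hbar\in[\hbar_0,2\hbar_0]$ vary. The measure is $dE_1\,dE_2\,d\theta\,d\omega\,d\kappa\,d\hbar/\hbar$.

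\begin{theorem}\label{main}
In either setting let $\mathcal R$ be a regular subset of the region, and fix $n_0$. For all sufficiently small $\hbar_0$ there is a parameter set $\mathcal X$ of measure at most $\exp(-\hbar_0^{-1/8})$ with the following property. At all parameters over $\mathcal R$ and outside $\mathcal X$, $U$ has normalized eigenvectors $\Psi_0,\dots,\Psi_{n_0}$ with distinct eigenvalues, and
\[
\|\Psi_n-\phi_n(0)\|\le C\sqrt\hbar .
\]
The constant $C$ depends only on $\mathcal R$, $n_0$ and the fixed parameters.
\end{theorem}

\begin{corollary}
Fix $d>0$. For small $\hbar_0$ one has $|L-L_0|<d$ at the same parameters, where
\begin{equation}
L_0=\frac2\pi(1-k^2)\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-k^4\sin^2\varphi}},\qquad k=\left|\frac{\omega\Gamma(0)-i}{\omega\Gamma(0)+i}\right| .\label{L0}
\end{equation}
At all times $U^t\psi$ stays within distance $d$ of the span of a fixed number of oscillator states. Moreover, $L\to L_0$ in measure on the whole region of Setting I and on every bounded part of the window.
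\end{corollary}

\begin{proof}
Relative to $\chi_0$, the profile of $\psi$ is a squeezed vacuum with $k$ the hyperbolic tangent of the squeezing parameter. Its weight on $\chi_{2j}$ is $\sqrt{1-k^2}\binom{2j}{j}(k/2)^{2j}$, and the odd weights vanish. The sum of the squared weights is the power series of Eq.~(\ref{L0}). Choose $n_0$ so that the total weight beyond $n_0$ is uniformly small, and apply Theorem~\ref{main}. For the last statement, the Proposition shows that finitely many regular sets cover all but an arbitrarily small part of the region.
\end{proof}

The limit $L_0$ depends only on the linearized motion, and it is less than one only because of squeezing. Thus, on a regular set, all dips of a given depth fit together into a stretched-exponentially small set, whether they come from chaotic, hierarchical or rotor states.

For the transfer between the islands, no restriction to a neighborhood of $E_1=1$ is needed even at fixed $\omega$ and $\kappa$. Define
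\begin{equation}
\Delta_1=\overline{\cos\tau\,(\sin q_+-\sin q_-)},\qquad \Delta_2=\overline{\cos(2\tau+\theta)(\sin q_+-\sin q_-)} .
\end{equation}

\begin{theorem}\label{transfer}
Fix $\omega\ge2$, $\kappa$ and $\theta$ with $\sin\theta\ne0$. Take any connected open set of amplitudes containing $(1,0)$ over which $q_\pm$ continue as elliptic orbits. Then $(\Delta_1,\Delta_2)\ne0$ almost everywhere on it. Let $\mathcal R$ be a subset that is regular for both orbits and on which $(\Delta_1,\Delta_2)\neq0$, and let $\psi_\pm$ be the two coherent states. For every $d>0$ and all small $\hbar$, the part of $\mathcal R$ where
\[
\sup_{t\in\mathbb Z}|\langle\psi_-|U^t|\psi_+\rangle|>d
\]
has area at most $\exp(-\hbar^{-1/8})$.
\end{theorem}

\section{Classical-quantum correspondence for the island states}

The slope of a quasienergy with respect to a parameter is the expectation value of the corresponding derivative of $K$. This singles out the following \emph{control observables}:
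\begin{equation}
\text{I:}\quad\cos\tau\sin q,\quad\cos(2\tau+\theta)\sin q;\qquad\qquad
\text{II:}\quad e^{i\tau}\sin q,\quad e^{2i\tau}\sin q,\quad p,\quad p^2 .\label{obs}
\end{equation}
We say that a state or a probability measure \emph{matches} the orbit if its averages of these observables differ by $O(h)$ from their time averages along $q_c$.

We first construct accurate quasimodes that match the orbit. We then show that every matching state of nearly the same quasienergy overlaps the quasimode. Finally we show that nearly degenerate states have nearly equal slopes at most parameters. The constants $c,C>0$ and all $O$ terms are uniform over $\mathcal R$.

\subsection{Island quasimodes}

We use a Gaussian beam expansion~\cite{ralston}, truncated at an $h$-dependent order as in Refs.~\cite{hagedorn,popov}. For real $\lambda$, integrating $d\|f(\tau)\|/d\tau$ gives the useful bound
\begin{equation}
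\sup_\tau\|f(\tau)\|\le\|f\|+2\pi\|(K-\lambda)f\| .\label{sup}
\end{equation}

\begin{lemma}\label{quasi}
For each fixed $n$ there are a unit vector $\Phi_n$ and a number $\lambda_n\in[0,1)$ with
\[
\|(K-\lambda_n)\Phi_n\|\le\exp(-ch^{-1/7}).
\]
Up to a phase, $\Phi_n(\tau)=\phi_n(\tau)+O(\sqrt h)$ for every $\tau$. Furthermore $\lambda_n-\lambda_k=(n-k)\nu+O(\sqrt h)$ modulo $1$, the state $\Phi_n$ matches the orbit, and $\|\hat p^2\Phi_n\|+h\|\partial_\tau\Phi_n\|\le C$.
\end{lemma}

\begin{proof}
Substituting Eq.~(\ref{T}) into Eq.~(\ref{K}) gives $K\mathcal T=\mathcal T(K_0+\sum_{j\ge1}h^{j/2}V_j)$, where $V_j=\eps\cos^{(j+2)}(q_c)\,y^{j+2}/(j+2)!$. Let $\chi^{(k)}$ and $\lambda^{(k)}$ be the Rayleigh--Schr\"odinger coefficients of $h^{k/2}$ for the state $\chi_n$, with $\chi^{(k)}\perp\chi_n$ for $k\geq1$.

Multiplication by $y$ changes the Hermite index $i$ by one, with matrix elements $O(\sqrt{i+1})$. So the coefficients up to order $N$ are unchanged if we project on the indices at most $n+3N$. On that subspace $\|V_j\|\le(CN)^{3j/2}$ for $j\le N$. By Eq.~(\ref{dio}) the unperturbed eigenvalue is simple there, with a gap of at least $cN^{-2}$. The eigenvalue and eigenvector of the projected operator $K_0+\sum_{j\le N}s^jV_j$ are thus analytic and bounded for $|s|\le cN^{-7/2}$. Cauchy's estimate gives
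\[
\|\chi^{(N)}\|+|\lambda^{(N)}|\le(CN^{7/2})^N\qquad(N\ge1).
\]

Sum both series up to $N=\lfloor ch^{-1/7}\rfloor$. The Taylor remainder of the potential after the term $V_J$ is at most $h^{(J+1)/2}|y|^{J+3}$. The residual therefore consists of $O(N^2)$ terms of norm at most $(C\sqrt hN^{7/2})^{N+1}$, even with a weight $1+|y|$. For small $c$ their sum is $O(e^{-N})$. By Cauchy--Schwarz over the cells, $\|\mathcal T\chi\|\le C\|(1+|y|)\chi\|$, so the bound survives the sum in Eq.~(\ref{T}).

For periodic $\chi$, the function $e^{i\lambda_*\tau}\mathcal T\chi$ is periodic if $\lambda_*=\sigma\kappa-\mathcal S(2\pi)/2\pi h$ modulo $1$. Normalizing it defines $\Phi_n$, with $\lambda_n=\lambda_*+\nu(n+\frac12)+O(\sqrt h)$. The profile equals $\chi_n+\sqrt h\chi^{(1)}+O(h)$ in any norm with a fixed number of factors $y$ and $\partial_y$, and cells other than the central one contribute $O(h)$. The functions $\chi_n$ and $\chi^{(1)}$ have opposite parity, so the terms of order $\sqrt h$ drop out of the averages (\ref{obs}). The remaining claims follow from Eqs.~(\ref{K}) and (\ref{sup}).
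\end{proof}

\subsection{Time averages that determine the orbit}

For a function $G(\tau,x,p)$, periodic in $\tau$ and $x$, let $G'$ be its derivative along the classical flow. Adding such derivatives to an observable in order to bound its averages is a standard device of ergodic optimization~\cite{ergopt}. In Setting I, a \emph{test function} is a smooth $G$ such that $G$ and $p\,\partial_xG$ are bounded with all their derivatives. In Setting II it is a smooth $G$ that is affine in $p$. Write $\delta=q-q_c$ and $w=p-p_c=v-v_c$.

\begin{lemma}\label{classical}
Let $\mu$ be a probability measure that matches the orbit. Suppose that $\int G'd\mu=O(h)$, uniformly on bounded sets of test functions. Then
\begin{equation}
\int\big[\min(1,w^2)+1-\cos\delta\big]\,d\mu=O(h).\label{conc}
\end{equation}
\end{lemma}

\begin{proof}[Proof in Setting I]
\emph{Step 1: the point $(E_1,E_2)=(1,0)$.} We show that the two orbits (\ref{exact}) minimize the average of $W=1+2\cos\tau\sin q$, with a quadratic margin. In this step $\delta=q-q_+$, $\tilde\delta=q-q_-=\delta+2\tau$, $w=v-1$ and $s=|\sin(\delta/2)|$. Then $W=1-\cos\delta-\cos\tilde\delta$ and $v'=\eps F$, where
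\[
F=2\sin\tfrac\delta2\sin\tfrac{\tilde\delta}2=\sin\tau\sin\delta+2s^2\cos\tau .
\]
Since $2|\sin(\varphi/2)\sin\varphi|\le8/\sqrt{27}<1.54$, we have
\begin{equation}
|F|\le2s,\qquad\eps|F\sin\delta|\le\min(s^2,0.385),\qquad\eps|F\sin\tilde\delta|\le0.385\,s .\label{F}
\end{equation}

Consider the functions that are odd under $\tau\to\pi-\tau$, namely $A_1\cos\tau+A_2\sin2\tau+A_3\cos3\tau+\cdots$, with the norm $\sum|A_k|$. Multiplication by $\sin\tau$ and double integration preserve this space and do not increase the norm. By contraction, the equation
\[
\alpha''-\eps\alpha\sin\tau=-\tfrac\eps4\sin\tau\sin2\tau=-\tfrac\eps8(\cos\tau-\cos3\tau)
\]
has a solution in it, with $|\alpha|,|\alpha'|\le\frac\eps8(1+\frac13)/(1-\eps)\le1/18$.

Let $J(w)=w$ for $|w|\le1$ and $J(w)=1/w$ otherwise. For $v\ge0$ put
\[
G=J(v-1)\sin\delta+J(v+1)\sin\tilde\delta+(1-w^2)_+(\alpha w-\alpha'\sin\delta).
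\]
Extend $G$ continuously as an odd function under $(\tau,v)\to(-\tau,-v)$. Then $R=W+G'$ is even, and it suffices to treat $v\ge0$. For $v>2$,
\[
R=1-\eps F\big[w^{-2}\sin\delta+(2+w)^{-2}\sin\tilde\delta\big]\ge\tfrac12 .
\]
For $0<v<2$, differentiation gives
\begin{align*}
R={}&w^2+2(1-w^2)s^2+\eps F\sin\delta\\
&-\eps F\sin\tilde\delta\,\big[(2+w)^{-2}-\tfrac14(1-w^2)\big]-2\eps wF(\alpha w-\alpha'\sin\delta)\\
&+(1-w^2)\Big\{2s^2(\alpha'w+\eps\alpha\cos\tau)-\tfrac\eps4\big[F\sin\tilde\delta-\sin\tau\sin2\tau\sin\delta\big]\Big\}.
\end{align*}
The bracket in the second line equals $\frac w4[w-(4+w)/(2+w)^2]$ and has modulus at most $|w|$. By Eq.~(\ref{F}), that line has modulus at most $(0.385+\frac19)s|w|\le(s^2+w^2)/4$. The bracket in the third line has modulus at most $4s^2|\sin\tau|+2s^2|\cos\tau|\le4.5s^2$, so the braces are bounded by $s^2/2$. Hence
\[
R\ge w^2+\tfrac32(1-w^2)s^2-\min(s^2,0.385)-\tfrac14(s^2+w^2).
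\]
The right side is affine in $w^2$. It is at least $s^2/4$ at $w^2=0$ and at least $0.115$ at $w^2=1$. Therefore
\begin{equation}
R\ge(s^2+w^2)/20\qquad(0<v<2).\label{Rbound}
\end{equation}
The function $G$ has kinks at $v=0,\pm2$, where $R$ is bounded away from zero. The coefficient $\eps F$ of $\partial_v$ in the flow does not depend on $v$. Smoothing $G$ in $v$ near the kinks therefore keeps $R$ strictly positive there, and turns $G$ into a test function. The resulting $R$ vanishes exactly on the two orbits, where its Hessian in $(q,v)$ is positive definite.

\emph{Step 2: nearby fields.} Keep $G$ as a function of $(\tau,q,v)$. Replace $W$ by $1+2g\sin q$, where $g=\cos\tau+b\cos(2\tau+\theta)$. If $|b|$, $|E_1-1|$ and $E_2$ are small, $R$ changes by a function that is uniformly small with its derivatives.

Near each continued orbit add $\alpha_\pm(v-v_\pm)+\beta_\pm\sin(q-q_\pm)+\gamma_\pm$ to $G$, with a cutoff in $v$. The new $R$ has zero gradient on the orbit if
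\[
\alpha_\pm'+\beta_\pm=-\partial_vR,\qquad\beta_\pm'+\eps\alpha_\pm\cos q_\pm=-\partial_qR .
\]
These equations have small periodic solutions, since $\mathcal L$ is invertible on an elliptic orbit. Choose $\gamma_\pm(\tau)$ to make $R$ constant on the orbit. The constant is necessarily $R_\pm=1+2\,\overline{g\sin q_\pm}$, which is small. The Hessians stay positive, and $R$ stays bounded below by a positive constant away from the two orbits.

It follows that, if $R_\sigma<R_{-\sigma}$, then $R-R_\sigma$ is everywhere at least $c$ times the integrand of Eq.~(\ref{conc}) for the orbit $q_\sigma$. The hypotheses give $\int(R-R_\sigma)\,d\mu=O(h)$. Since $R_+-R_-=2(\Delta_1+b\Delta_2)$, it remains to arrange the sign of this quantity.

\emph{Step 3: the sign.} At $(1,0)$ the response $\zeta_1=\partial q_+/\partial E_1$ solves $\zeta_1''=\eps(\zeta_1\sin\tau+\cos\tau)$. It lies in the space of Step 1, with $\sum|A_k|\le1/3$. Its lowest harmonics obey
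\[
A_1=-\eps(1+A_2/2),\qquad 8A_2=\eps(A_3-A_1),\qquad 18A_3=\eps(A_2-A_4).
\]
Thus $A_1\le-5\eps/6$ and $|A_3|\le\eps/54$, so that $A_2>0$.

For $E_2=0$ we have $q_-(\tau)=q_+(-\tau)$ and hence $\Delta_1=0$. At $(1,0)$ also $\Delta_2=0$. Now use $\eps(\sin q_+-\sin q_-)=(q_+-q_-)''$, and the self-adjointness of $\mathcal L$ to exchange the responses to $E_1$ and $E_2$. Near $(1,0)$ this gives
\begin{equation}
\Delta_1=\big[\eps^{-1}A_2\sin\theta+o(1)\big]E_2,\qquad
\Delta_2=\big[4\eps^{-1}A_2\sin\theta+o(1)\big](E_1-1)+O(E_2).\label{Delta}
\end{equation}
For $\sigma=-\operatorname{sgn}\sin\theta$ take $b=0$. For the other orbit take $b$ of small fixed modulus, with the sign of $1-E_1$. In both cases $R_\sigma<R_{-\sigma}$ on the region of Setting I, provided $E_*$ is small enough.
\end{proof}

\begin{proof}[Proof in Setting II]
Take $\sigma=1$ and put
\[
z=e^{i\delta}-1,\qquad S=\sin q-\sin q_c=\operatorname{Im}(e^{iq_c}z),\qquad Y^2=\int w^2d\mu,\qquad Z^2=\int|z|^2d\mu .
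\]
Along the flow, $\delta'=w$ and $w'=\eps S$. We bound $Z$ by $Y$ and then $Y$ by $Z$.

\emph{Step 1.} The harmonics $|k|\le2$ of $u'$ contribute at most $2\|u'\|\le1/2$ to $|u'|$. Since $Qu''=\eps Q\sin q_c$, Eq.~(\ref{fourier}) shows that the others contribute less than $0.03$. So $|v_c|\le1.53$. Integrating
\[
(wS)'=\eps S^2+w^2\cos q+v_cw(\cos q-\cos q_c)
\]
gives $\eps\int S^2d\mu\le Y^2+1.53\,YZ+O(h)$.

Next, $2S^2=|z|^2-\operatorname{Re}(e^{2iq_c}z^2)$. The mean of $e^{2iq_c}$ equals that of $-u'e^{2iq_c}$ and has modulus at most $1/4$. Let $\Theta$ be the zero-mean primitive of the oscillating part of $e^{2iq_c}$, so that $|\Theta|\le\pi/\sqrt3<1.82$. Integrating $(\Theta z^2)'$ gives $\int S^2d\mu\ge\frac38Z^2-1.82\,YZ-O(h)$.

Together these yield $\frac38(\eps Z)^2\le\frac14Y^2+2(\eps Z)Y+O(h)$. With $2(\eps Z)Y\le\frac3{16}(\eps Z)^2+\frac{16}3Y^2$ we obtain
\begin{equation}
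(\eps Z)^2\le30\,Y^2+O(h).\label{ZY}
\end{equation}

\emph{Step 2.} For a real function $b=Qb$ of $\tau$, define
\[
a=b-\frac{\overline{b\cos q_c}}{\|Q_1\cos q_c\|^2}\,Q_1\cos q_c ,
\]
so that $\overline{a\cos q_c}=0$. By Eq.~(\ref{fourier}), $\|a-b\|\le0.17\|b\|$ and $\|a\|\le1.02\|b\|$. The equation $b''=Q(\sin q_c+\eps a\cos q_c)$ is then solved by contraction, with $\|b''\|\le0.103$ and $\|b\|\le0.0115$. Since $(2\sum_{k\ge3}k^{-4})^{1/2}<0.2$,
\[
|a|\le0.2\|b''\|+\sqrt2\,\|a-b\|<0.024 .
\]
The zero-mean primitive $\beta$ of $-a\cos q_c$ satisfies $|\beta|\le1.82\|a\|<0.022$. As $p_c'=\eps\sin q_c$, the function $p_c-\eps a'-\eps^2\beta$ contains only harmonics $|k|\le2$.

Test functions of $\tau$ alone show that $\mu$ averages smooth functions of $\tau$ correctly up to $O(h)$. Matching then gives $\int(p^2-p_c^2)\,d\mu=O(h)$ and $\int w\,d\mu=O(h)$. Integrating $(we^{ik\tau})'$ gives $\int we^{ik\tau}d\mu=O(h)$ for $|k|=1,2$ as well. Therefore
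\[
Y^2=\int(p^2-p_c^2-2p_cw)\,d\mu=-2\int(\eps a'+\eps^2\beta)\,w\,d\mu+O(h).
\]
The last integrand is quadratically small up to a derivative, because
\[
(\eps aw+\eps^2\beta\sin\delta)'=(\eps a'+\eps^2\beta)w-\tfrac12\eps^2|z|^2(a\sin q_c+\beta w).
\]
Using $|z|\le2$ and Eq.~(\ref{ZY}), we find
\[
Y^2\le0.024(\eps Z)^2+0.011(\eps Z)Y+O(h)\le0.8\,Y^2+O(h).
\]
Hence $Y^2$ and $Z^2$ are both $O(h)$.
\end{proof}

\subsection{Excluding the irregular Floquet states}

The quantum form of Lemma~\ref{classical} is the following.

\begin{lemma}\label{overlap}
Let $f$ be a finite combination of basis vectors with $\|f\|=1$ and $\|(K-\lambda_n)f\|\le h$. If $f$ matches the orbit, then $|\langle\Phi_n|f\rangle|\ge1/2$ for small $h$. The threshold for $h$ depends on $f$ only through the constant in the matching condition.
\end{lemma}

\begin{proof}
Let $\mu$ be the Husimi measure of $f(\tau)$, with weight $d\tau/2\pi$, and let a hat denote Weyl quantization. In Setting I the semiclassical calculus for bounded symbols~\cite{zworski} gives $i[K,\hat G]=\widehat{G'}+O(h^2)$ in norm, and Weyl and Husimi averages differ by $O(h)$. In Setting II the commutator identity is exact, the symbols are at most quadratic in $p$, and $\|\hat pf\|\le C$ by matching. So the two averages again differ by $O(h)$. In both cases $|\langle f|[K,\hat G]|f\rangle|\le2h\|\hat Gf\|=O(h)$ for real $G$. Lemma~\ref{classical} therefore applies to $\mu$.

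By Chebyshev's inequality, $\mu$ gives mass at least $3/4$ to a tube of radius $C\sqrt h$ around the orbit. Let $B(\tau)$ be the integral of the coherent state projectors over the cross section of the tube, with measure $dx\,dp/2\pi h$. Then $0\le B\le1$ and $\operatorname{tr}B(\tau)=O(1)$. The coherent states in the tube have profiles in a fixed compact set. Hence the projector $P(\tau)$ on the span of $\phi_0,\dots,\phi_{k_0}$ satisfies $\operatorname{tr}B(1-P)\le1/16$, for some fixed $k_0\ge n$ and small $h$. It follows that
\[
\|Pf\|\ge\|B^{1/2}f\|-\|B^{1/2}(1-P)\|\ge\tfrac{\sqrt3}2-\tfrac14>0.6 .
\]

Let $C_k(\tau)=\langle\Phi_k(\tau)|f(\tau)\rangle$ for $k\le k_0$. The two approximate eigenvalue equations and Eq.~(\ref{sup}) give $\|(-i\partial_\tau+\lambda_k-\lambda_n)C_k\|=O(h)$. By Eq.~(\ref{dio}) and Lemma~\ref{quasi}, $m+\lambda_k-\lambda_n$ is bounded away from zero unless $k=n$ and $m=0$. So only the mean of $C_n$ survives, and $\|Pf\|=|\langle\Phi_n|f\rangle|+O(\sqrt h)$.
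\end{proof}

Levels with different slopes stay close only over short parameter intervals. This is the idea behind Refs.~\cite{hassell,gomeshassell}. We need a version that covers superpositions and assumes no monotonicity.

\begin{lemma}\label{convex}
Let $\mathsf K(s)$, $|s|\le2$, be Hermitian $D\times D$ matrices of class $C^2$, whose first two derivatives have norm at most $B$. Let $0<4\eta\le g$. Consider those $s\in[-1,1]$ for which the spectral subspace of some closed interval of length $\eta$ contains two unit vectors whose averages of $\partial_s\mathsf K$ differ by at least $g$. This set has measure at most $24D^2B\eta/g^2$.
\end{lemma}

\begin{proof}
Adding the scalar $Bs^2/2$ does not change the set. It makes $\partial_s^2\mathsf K\ge0$ and $\|\partial_s\mathsf K\|\le3B$. The sum $\Lambda_k(s)$ of the $k$ largest eigenvalues is the maximum of $\operatorname{tr}\Pi\mathsf K(s)$ over projectors $\Pi$ of rank $k$~\cite{fan}. It is therefore convex, with Lipschitz constant $3kB$.

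Let $s$ be in the set, with vectors $f_\pm$, where $f_+$ has the larger average. Let $\Pi_0$ project on the $k-1$ eigenvalues above the interval; note that $k<D$. The projectors $\Pi_\pm=\Pi_0+|f_\pm\rangle\langle f_\pm|$ satisfy $\operatorname{tr}\Pi_\pm\mathsf K(s)\ge\Lambda_k(s)-\eta$. Use them as trial projectors at $s\pm t$, where $t=4\eta/g$. This gives
\[
\Lambda_k(s+t)+\Lambda_k(s-t)-2\Lambda_k(s)\ge tg-2\eta=2\eta .
\]
The left side is nonnegative for every $s$ and $k$, and its integral over $[-1,1]$ is at most $6kBt^2$. Summing over $k<D$ bounds $2\eta$ times the measure by $3D^2Bt^2$.
\end{proof}

Since $K$ can have dense spectrum, we apply Lemma~\ref{convex} to a growing sequence of truncations, in the spirit of Ref.~\cite{craig}. Let $P_M$ project on the box $|l|,|m|\le M$. Let $K_M$ be the matrix of $K$ in the box, and $V_M$ the part of $K$ that couples the box to its complement.

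Call $M$ \emph{admissible} if it is at distance at least $M^{1/3}$ from every number $h(l+\kappa)^2/2$. For small $\hbar_0$, every interval $[N,2N]$ with $N\ge\hbar_0^{-8}$ contains an admissible integer. Indeed, only $O(N^{9/16})$ values of $l$ matter, and each excludes $O(N^{1/3})$ integers.

\begin{lemma}\label{box}
Let $M\ge\hbar_0^{-8}$ be admissible, $|\lambda|\le2$ and $\|f\|=1$. If $\|(K-\lambda)f\|\le r$ or $\|(K-V_M-\lambda)f\|\le r$, then
\[
\|V_Mf\|\le Cr/h+\exp(-M^{1/4}).
\]
\end{lemma}

\begin{proof}
We use an exponential weight as in Ref.~\cite{combes}. Put $\ell=M^{1/3}/2$ and $\rho(l,m)=\big(\ell-|\max(|l|,|m|)-M|\big)_+$. Wherever $\rho>0$,
\[
|m+h(l+\kappa)^2/2-\lambda|\ge\ell-2 .
\]
Near $m=-M$ this is admissibility, and near the other three sides the expression is much larger.

The potential $V=\eps h^{-1}\cos(x+\xi)$ is entire, so its matrix elements between sites at distance $j$ are at most $Ch^{-1}e^{-2j}$. Since $\rho$ is $1$-Lipschitz, Schur's test gives $\|e^\rho Ve^{-\rho}\|\le C/h$, and the same for $V-V_M$. It also gives $\|V_Me^{-\rho}\|\le Ce^{-\ell}/h$. The equation for $f$ now implies
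\[
\|e^\rho f\|\le1+(\ell-2)^{-1}\big(e^\ell r+Ch^{-1}\|e^\rho f\|\big).
\]
As $h\ell\to\infty$, we get $\|e^\rho f\|\le2+e^\ell r$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The exceptional set.} In Setting I the coordinates are $E_1$ and $E_2$. The derivatives of $K$ are the two control observables multiplied by $\eps^2/h$ and $\eps^2/4h$.

In Setting II we include the origin of time as an auxiliary parameter. As coordinates we use the four Fourier coefficients of $\xi$, together with $\kappa$, $\eps$ and $\ln h$. The Jacobian is bounded above and below over $\mathcal R$. The derivatives of $K$ are
\[
-\frac\eps h\cos k\tau\sin q,\qquad-\frac\eps h\sin k\tau\sin q\quad(k=1,2),\qquad\hat p,\qquad\frac{\cos q}h,\qquad\frac{\hat p^2/2-\eps\cos q}h .
\]
A shift of the time origin is a unitary equivalence, so a physical parameter point needs to be discarded only if all its shifts are.

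In both settings, if two states have averages of all these derivatives within $\hbar_0$ of each other and one of them matches the orbit, then so does the other. For $j\ge0$ put
\[
N_j=2^j\lceil\hbar_0^{-8}\rceil,\qquad\eta_j=N_j^{-9}\exp(-\hbar_0^{-1/8}).
\]
Apply Lemma~\ref{convex} to $K_M$ along each coordinate, with $g=\hbar_0$ and $\eta=\eta_j$, for every $j$ and every integer $M\in[N_j,2N_j]$. Here $D$ and $B$ are $O(N_j^2)$. By Fubini's theorem, the union $\mathcal X$ of the resulting sets has measure at most
\[
C\sum_jN_j^7\eta_j\hbar_0^{-2}\le\exp(-\hbar_0^{-1/8}).
\]

\emph{Construction of the eigenvector.} Fix parameters outside $\mathcal X$ and choose admissible $M_j\in[N_j,2N_j]$. Let $f_{-1}$ be $P_{M_0}\Phi_n$, normalized, and let $\Lambda^{(-1)}=\lambda_n$. The derivative bounds of Lemma~\ref{quasi} show that $f_{-1}=\Phi_n+O(h^7)$ and that $f_{-1}$ matches the orbit. By Lemma~\ref{box}, $\|(K-\lambda_n)f_{-1}\|\le r_{-1}=\exp(-ch^{-1/7})$, with a smaller $c$.

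For $j\ge0$ let $r_j=\exp(-N_j^{1/4})$. Because $1/7>1/8$,
\begin{equation}
\sum_{j\ge0}N_j^2\,r_{j-1}/\eta_j=O(h).\label{sum}
\end{equation}
We construct by induction unit eigenvectors $f_j$ of $K_{M_j}$, with eigenvalues $\Lambda^{(j)}$, such that
\[
\|f_j-f_{j-1}\|\le4r_{j-1}/\eta_j,\qquad|\Lambda^{(j)}-\Lambda^{(j-1)}|\le\eta_j/2,\qquad\|(K-\Lambda^{(j)})f_j\|\le r_j .
\]

Let $\mathcal V$ be the spectral subspace of $K_{M_j}$ for the interval of length $\eta_j$ centered at $\Lambda^{(j-1)}$. Let $f_j$ be the normalized projection of $f_{j-1}$ on $\mathcal V$. The first bound follows from the spectral theorem. The control observables have norm $O(N_j^2)$ in the box. By Eq.~(\ref{sum}), $f_j$ therefore matches the orbit with a constant independent of $j$.

Since the parameters are outside $\mathcal X$, \emph{every} unit vector $f\in\mathcal V$ then matches the orbit. By Lemma~\ref{box} each such $f$ also satisfies $\|(K-\lambda_n)f\|\le h$. Lemma~\ref{overlap} shows that none of them is orthogonal to $\Phi_n$. So $\mathcal V$ is one-dimensional, and $f_j$ is an eigenvector of $K_{M_j}$. Lemma~\ref{box} with $r=0$ gives the third bound and completes the induction.

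The $f_j$ converge and $K$ is closed. The limit is thus an eigenvector of $K$ within $O(h)$ of $\Phi_n$, with eigenvalue $\lambda_n+O(\eta_0)$. By Eq.~(\ref{sup}) the estimate holds at each $\tau$. The value at $\tau=0$, with a suitable phase, is $\Psi_n$. The eigenvalues are distinct by Eq.~(\ref{dio}) and Lemma~\ref{quasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The function $\Delta_1$ is analytic, and by Eq.~(\ref{Delta}) it is not identically zero. This proves the first claim.

Define $\mathcal X$ as in Setting I, on a rectangle containing $\mathcal R$. Let $\Phi_n^+$ and $\Phi_k^-$ be quasimodes of the two islands, with $n,k\le n_0$. Suppose that $\lambda_n^+$ and $\lambda_k^-$ are within $\eta_0/4$ modulo $1$. Multiply $\Phi_k^-$ by $e^{\pm i\tau}$ if necessary to remove the integer. Truncate both states to the box $M_0$ and project them on the spectral interval of length $\eta_0$ centered at $\lambda_n^+$. As above, each result matches its own orbit. Since $(\Delta_1,\Delta_2)\ne0$, their averages of $\partial K/\partial E_1$ or of $\partial K/\partial E_2$ differ by at least $c/h$. The parameters therefore lie in $\mathcal X$.

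Outside $\mathcal X$, the multipliers $z_+=e^{-2\pi i\lambda_n^+}$ and $z_-=e^{-2\pi i\lambda_k^-}$ thus differ by at least $c\eta_0$. By Duhamel's formula, $(U-z_+)\Phi_n^+(0)$ and $(U-z_-)\Phi_k^-(0)$ have norm $O(r_{-1})$. In $\langle\Phi_k^-(0)|U^{t+1}|\Phi_n^+(0)\rangle$, let one factor $U$ act first to the right and then to the left. Subtracting gives
\[
|z_+-z_-|\;|\langle\Phi_k^-(0)|U^t|\Phi_n^+(0)\rangle|\le Cr_{-1}\qquad\text{for all }t .
\]
Now $r_{-1}/\eta_0\to0$. For $n_0$ large and $\hbar$ small, $\psi_\pm$ lie within $d/4$ of the spans of these quasimodes, which proves the theorem.
\end{proof}

\subsection{Consequences for directed transport}

By Eq.~(\ref{sum}) the vectors $\hat pf_j$ converge as well. The Floquet states $\Psi_n$ therefore have mean velocity $\sigma\omega+O(\hbar)$ in the original units. They are exact nondispersive wave packets in the sense of Ref.~\cite{bdz}, and each travels one lattice period per cycle.

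Denisov \emph{et al.}~\cite{denisov} found that the ratchet current of a zero-momentum plane wave is enhanced when a transporting state mixes with a chaotic one. Since $p_c'=\eps\sin q_c$, we have $|p_c-\sigma|\le1.82\,\eps<1/2$, so the overlap of that plane wave with $\phi_n$ tends to zero. By Theorem~\ref{main} the same is true of $\Psi_n$. On a regular set, resonances of this kind with the low-lying island states are thus confined to $\mathcal X$. This statement does not cover the contribution of states near the border of the island.

\section{Concluding remarks}

In the regions treated here, the pillars of no control found in Ref.~\cite{sk} do turn to dust. The proof needs no information on the number or the phase space nature of the irregular states. It rests on the fact that no other invariant motion reproduces the time averages to which the control parameters couple. Other levels can cross an island level, but they cannot follow it.

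The results have limits. We have not computed $E_*$ or the threshold in $\hbar$, so the theorems make no prediction at $\hbar=0.2$. The bound on $\mathcal X$ is an upper bound, and we do not claim that the exponent $1/8$ is optimal. At fixed $\omega$ and $\kappa$, the transfer between the islands is controlled as far as the islands continue, but the convergence of $L$ is proved only in the region of Setting I. To enlarge that region it would be enough to establish Lemma~\ref{classical} at other amplitudes, which is a purely classical problem.

\end{document}
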